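# Quasifolds with an arbitrary moment polytope

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every convex polytope of dimension $n\ge2$, simple or not, is the moment image of an effective Hamiltonian action on a compact symplectic quasifold of dimension $2n$. The acting group can be any quasitorus of dimension $n$, for instance an ordinary torus. The fibers of the moment mapping are connected, and the dimension of each orbit is that of the face over which it lies. We show that such an action can be generically free only if the polytope is simple. We also prove a convexity theorem for generically free actions with Hausdorff orbit space on quasifolds of any dimension.

## Introduction

Consider an effective Hamiltonian action of an $n$-dimensional torus on a compact connected symplectic manifold of dimension $2n$. Its moment image is a convex polytope [1, 9] subject to three restrictions [6]: it is simple, it is rational, and it satisfies an integrality condition. Lerman and Tolman [16] removed the last restriction by allowing orbifolds. Prato [20, 21] removed the second by allowing *quasifolds*: she realized every simple polytope as the moment image of a quasitorus action on a compact symplectic quasifold of dimension $2n$.

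One may ask whether the first restriction can also be removed. Battaglia and Prato [3, 2] attach spaces to nonsimple polytopes, but these are only stratified by quasifolds (see [4, 5] for recent accounts). Hoffman's toric symplectic stacks [12] always have simple polytopes. We show that quasifolds suffice for all polytopes (Theorem 8). Moreover, the quasitorus may be prescribed independently of the polytope, whereas in [2, 3, 21] its quasilattice must contain normals to the facets.

We move the facets so as to obtain a simple polytope, and map the latter smoothly onto the given one by a flat variant of Krasauskas's toric patches [15]. The resulting Hamiltonian flows are not periodic, so we include their time-one maps in the groups of the charts. A nonlinear moment mapping of this kind already appears in the horocycle example of [21, Section 2]. The price is that generic stabilizers are countable instead of trivial. Theorem 7 shows that this cannot be avoided. We use the original definition of quasifold [20, 21]; our groups act nonlinearly, which the affine variant of [14] does not permit.

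We also take up the question of convexity, raised in [20, 21]. Convexity theorems are known for compact groups acting on presymplectic manifolds under a cleanness or flatness condition [17, 22], for stacks under a cleanness condition [13], and for toric stacks [12]. Counterexamples in the presymplectic setting are given in [17]. Theorem 5 holds in every dimension and assumes no presentation by a compact group action. Its last assertion is the quasifold counterpart of [12, Theorem 5.1].

## Definitions and results

Throughout, $\mathfrak d$ is a real vector space of dimension $n$, discrete groups are countable, and compact spaces need not be Hausdorff. We first recall some notions from [20, 21].

**Definition 1 (Model, quasifold).** A *model* is the quotient $\tilde U/\Gamma$ of a connected, simply connected manifold by a smooth action of a discrete group whose free locus is connected and dense. A *quasifold* is a space covered by open sets that are identified with models, each $\tilde U$ being open in $\mathbb R^k$. Changes of charts must lift to equivariant diffeomorphisms between the universal covers of the overlaps. Forms and vector fields are compatible families of invariant objects on the sets $\tilde U$. △

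**Definition 2 (Quasitorus, Hamiltonian action).** A *quasilattice* is a finitely generated subgroup $Q$ that spans $\mathfrak d$. The group $D=\mathfrak d/Q$ is a *quasitorus*, and $\exp\colon\mathfrak d\to D$ is the projection. A smooth symplectic action of $D$ on $(M,\omega)$ is *Hamiltonian* if there is a smooth invariant mapping $\Phi\colon M\to\mathfrak d^*$ with $\imath(\xi_M)\omega=d\langle\Phi,\xi\rangle$ for all $\xi\in\mathfrak d$. We write $\mathfrak d_m=\{\xi\mid\xi_M(m)=0\}$. The action is *generically free* if it is free on a dense open set. △

**Definition 3 (Regular face).** Let $\Delta\subset\mathfrak d^*$ be a convex polytope of dimension $n$, and let $F$ be a face, possibly $\Delta$ itself. We denote by $F^\perp\subset\mathfrak d$ the annihilator of the direction of $F$. The face is *regular* if it lies in exactly $n-\dim F$ facets. We let $\Delta_{\rm reg}$ be the union of the relative interiors of the regular faces; it is open in $\Delta$. The polytope is *simple* if $\Delta_{\rm reg}=\Delta$, and *quasirational* if every facet has a normal vector in $Q$. △

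**Example 4 (Toric quasifolds).** Let $\Delta$ be simple and quasirational. The construction of [21] gives a compact connected symplectic quasifold of dimension $2n$ with $M/D\simeq\Delta$. The preimage of the interior is dense and is isomorphic to $\operatorname{int}\Delta\times D$. Thus the action is generically free and its orbit space is Hausdorff. ◇

These two properties force convexity in any dimension.

**Theorem 5 (Convexity).** *Let $D$ act in a Hamiltonian fashion on a compact connected symplectic quasifold $M$. Assume that the action is generically free and that $M/D$ is Hausdorff. Then $\Phi(M)$ is a convex polytope and the fibers of $\Phi$ are connected. If $\dim M=2n$, the polytope is simple and quasirational.*

**Example 6 (Gluing).** Take finitely many quasirational $n$-simplices whose interiors contain a common open ball $O$, and glue their toric quasifolds along $O\times D$. We obtain a generically free action on a compact connected quasifold. Its moment image is the union of the simplices, which need not be convex. Hence the Hausdorff hypothesis in Theorem 5 cannot be dropped.

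For a suitable $Q$, any polytope is such a union: triangulate its boundary, cone from an interior point, and move each apex slightly away from its base. However, this crude realization produces disconnected fibers, and stabilizers of positive dimension over interior points. ◇

If we ask for fibers as in toric geometry, generic freeness becomes an obstruction, with no assumption on $M/D$.

**Theorem 7 (Simplicity).** *Let $D$ act in a Hamiltonian fashion on a compact symplectic quasifold $M$ of dimension $2n$. Assume that $\Delta=\Phi(M)$ is a convex polytope of dimension $n$, that all fibers of $\Phi$ are connected, and that the fibers over $\Delta_{\rm reg}$ are single orbits. If the action is generically free, then $\Delta$ is simple.*

Our main result says that the obstruction disappears when countable stabilizers are allowed. Segments are always simple and quasirational, so the case $n=1$ is covered by Example 4.

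**Theorem 8 (Arbitrary polytopes).** *Let $n\geq2$, let $D=\mathfrak d/Q$ be any quasitorus, and let $\Delta\subset\mathfrak d^*$ be any convex polytope of dimension $n$. There exist a compact connected symplectic quasifold $M$ of dimension $2n$ and an effective Hamiltonian action of $D$ on $M$ such that:*

1. *$\Phi(M)=\Delta$, and all fibers of $\Phi$ are connected;*
2. *if $\Phi(m)$ lies in the relative interior of a face $F$, then $\mathfrak d_m=F^\perp$;*
3. *the fibers over $\Delta_{\rm reg}$ are single orbits;*
4. *$\Phi^{-1}(\operatorname{int}\Delta)$ is dense, and its points have countable stabilizers.*

By Theorem 7 and Example 4, "countable" can be replaced by "trivial" only for simple polytopes, and can be so replaced for simple quasirational ones.

**Example 9 (The icosahedron).** The regular icosahedron is neither simple nor rational. It is nevertheless the moment image of an effective action of the ordinary torus $\mathbb R^3/\mathbb Z^3$ on a compact symplectic quasifold of dimension $6$. The fixed set is the preimage of the twelve vertices, and all other fibers are single orbits. ◇

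## The construction

This section proves Theorem 8. Write
$$\Delta=\{\mu\mid \ell_j(\mu)\ge0,\ j=1,\dots,d\},\qquad \ell_j(\mu)=\langle\mu,X_j\rangle-\lambda_j,$$
with one inequality for each facet. For $I\subset\{1,\dots,d\}$, let $\mathfrak n_I$ and $\Lambda_I$ be the real and the integral span of the $X_j$, $j\in I$. Let $\Lambda$ be the integral span of all the $X_j$.

**Step 1: a simple polytope around $\Delta$.** For $\varepsilon_j>0$ put
$$\rho_j=\ell_j+\varepsilon_j,\qquad P=\{x\in\mathfrak d^*\mid\rho_j(x)\ge0\text{ for all }j\},\qquad I(x)=\{j\mid\rho_j(x)=0\}.$$
We choose $\varepsilon$ so that, for every $x\in P$:

(a) the vectors $X_j$, $j\in I(x)$, are linearly independent;

(b) the face $F_x=\{\mu\in\Delta\mid\ell_j(\mu)=0\text{ for all }j\in I(x)\}$ is nonempty.

Suppose that the $X_j$, $j\in I$, satisfy a nontrivial relation $\sum c_jX_j=0$. Then the corresponding $\rho_j$ can have a common zero only if $\sum c_j(\varepsilon_j-\lambda_j)=0$. So (a) holds for $\varepsilon$ outside finitely many hyperplanes.

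If a fixed set $I$ occurs as $I(x)$ for arbitrarily small $\varepsilon$, then by compactness the $\ell_j$, $j\in I$, have a common zero in $\Delta$. So (b) holds for all small $\varepsilon$.

**Step 2: a smooth mapping of $P$ onto $\Delta$.** Put $e_0\equiv1$. For $a>0$, put $e_a(t)=e^{-a/t}$ if $t>0$ and $e_a(t)=0$ if $t\le0$. These functions are smooth. Take $b\in\mathfrak d$ and a symmetric positive definite $B\colon\mathfrak d^*\to\mathfrak d$. With $v$ ranging over the vertices of $\Delta$, define
$$w_v(x)=e^{\langle v,Bx+b\rangle}\prod_{j=1}^d e_{\ell_j(v)}(\rho_j(x)),\qquad h(x)=\frac{\sum_v w_v(x)\,v}{\sum_v w_v(x)}.$$
For $x\in P$ we have $w_v(x)>0$ if $v\in F_x$, while the other $w_v$ vanish to infinite order at $x$. By (b), $h$ is smooth in a neighborhood of $P$, and $h(x)$ lies in the relative interior of $F_x$.

For a face $F$ and a set of indices $I$, put
$$\sigma_F(y)=\log\sum_{v\in F}e^{\langle v,y\rangle},\qquad y_I(x)=Bx+b-\sum_{j\notin I}\frac{X_j}{\rho_j(x)}.$$
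Fix $x\in P$, and write $I=I(x)$ and $F=F_x$. Near $x$, the weights $w_v$ with $v\in F$ are equal to $e^{\langle v,y_I\rangle}$, up to a common positive factor. Hence $h$ has the same $1$-jet at $x$ as $d\sigma_F\circ y_I$.

Let $H\colon\mathfrak d\to\mathfrak d^*$ be the Hessian of $\sigma_F$ at $y_I(x)$. It is the covariance of a positive probability distribution on the vertices of $F$. Its kernel is therefore $F^\perp$, and its image is the direction of $F$. The derivative
$$G=d_xy_I=B+\sum_{j\notin I}\frac{X_j\otimes X_j}{\rho_j(x)^2}$$
is positive definite. Define $A_x\colon\mathfrak d\to\mathfrak d$ by $A_x\xi=d_x\langle h,\xi\rangle$. Then $A_x$ depends smoothly on $x\in P$, and
$$d_xh=HG,\qquad A_x=GH.\tag{1}$$
We claim that
$$A_x\xi\in\mathfrak n_I\iff\xi\in F^\perp.\tag{2}$$
Indeed, $H\xi$ annihilates $\mathfrak n_I\subset F^\perp$. So $A_x\xi\in\mathfrak n_I$ gives $\langle H\xi,GH\xi\rangle=0$, that is, $H\xi=0$. The converse is clear. In particular, $A_x$ is invertible for $x\in\operatorname{int}P$, and $A_x=0$ at a vertex of $P$.

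On $\operatorname{int}P$ we have $h=d\sigma_\Delta\circ y_\emptyset$. The mapping $y_\emptyset$ is the differential of
$$\tfrac12\langle x,Bx\rangle+\langle x,b\rangle-\sum_j\log\rho_j(x).$$
This function has positive definite Hessian and tends to $+\infty$ at $\partial P$, so $y_\emptyset$ is a diffeomorphism onto $\mathfrak d$. The mapping $d\sigma_\Delta$ is a diffeomorphism of $\mathfrak d$ onto $\operatorname{int}\Delta$ [8, Section 4.2]. Thus $h$ is a real analytic diffeomorphism of $\operatorname{int}P$ onto $\operatorname{int}\Delta$, and by compactness $h(P)=\Delta$.

*The fibers of $h$ are connected.* Let $O_k$ be the ball of radius $1/k$ about $\mu\in\Delta$. The closures of the sets $h^{-1}(O_k\cap\operatorname{int}\Delta)$ form a decreasing sequence of compact connected sets. Their intersection is $h^{-1}(\mu)$, because $\operatorname{int}P$ is dense in $P$.

*The fibers over $\Delta_{\rm reg}$ are points.* Suppose that $F=F_x$ is regular. Then $I(x)$ must consist of all the facets containing $F$, since a proper subset of these cuts out a larger face. Hence $\mathfrak n_{I(x)}=F^\perp$. The fiber through $x$ thus lies in a single open face of $P$, which is parallel to $F$. If $u$ is tangent to that face and $HGu=0$, then $Gu\in F^\perp$, so $\langle u,Gu\rangle=0$ and $u=0$. The fiber is therefore discrete. Being connected, it is a point.

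**Step 3: the choice of $B$ and $b$.** Fix $q\in Q\setminus\{0\}$. The mapping $(B,b,x)\mapsto A_xq$, for $x\in\operatorname{int}P$, is a submersion. To see this, keep $x$ fixed and vary $(B,b)$ in the direction $(\dot B,-\dot Bx)$. Then $y_\emptyset(x)$ and $H$ do not change, so by (1) the variation of $A_xq$ is $\dot BHq$. Since $Hq\neq0$, every vector of $\mathfrak d$ has this form for some symmetric $\dot B$.

By the parametric transversality theorem, for almost all $(B,b)$ every $c\in\Lambda$ is a regular value of $x\mapsto A_xq$, for every $q\in Q\setminus\{0\}$. Fix such a pair. Each equation $A_xq=c$ then has a discrete set of solutions. Therefore
$$E=\{x\in\operatorname{int}P\mid A_xq\notin\Lambda\text{ for all }q\in Q\setminus\{0\}\}$$
has countable complement in $\operatorname{int}P$. As $n\ge2$, the set $E$ is path connected and dense.

**Step 4: the quasifold.** Let $M$ be the quotient of $P\times\mathfrak d$ by the relation
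$$(x,\theta)\sim(x,\theta')\iff\theta'-\theta\in\Lambda+A_xQ+\mathfrak n_{I(x)}.$$
It is connected. It is compact because $\Lambda$ contains a lattice.

Let $K=I(x_0)$ for some $x_0\in P$. By (a), every subset of $K$ is again of this form. The set $P_K=\{x\in P\mid I(x)\subset K\}$ is convex and open in $P$. The images $U_K$ of the sets $P_K\times\mathfrak d$ form a finite open cover of $M$.

Complete the $X_j$, $j\in K$, to a basis of $\mathfrak d$ by vectors $Y_i$. Write $\theta=\sum\theta_jX_j+\sum\theta_i'Y_i$, and put
$$z_j=\sqrt{\rho_j(x)}\,e^{2\pi i\theta_j}\quad(j\in K),\qquad a_i=\langle x,Y_i\rangle.$$
The point $x$ is an affine function of the $|z_j|^2$ and the $a_i$. The mapping $(x,\theta)\mapsto(z,a,\theta')$ is a quotient mapping of $P_K\times\mathfrak d$ onto the open set
$$W_K=\{\rho_j(x)>0\text{ for }j\notin K\}\subset\mathbb C^K\times\mathbb R^{2(n-|K|)}.$$
Its fibers are the sets $\{x\}\times(\theta+\Lambda_K+\mathfrak n_{I(x)})$. Moving $x$ linearly to $x_0$ retracts $W_K$ onto $\mathbb R^{n-|K|}$, so $W_K$ is contractible.

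The smooth structure of $W_K$ does not depend on the $Y_i$. Indeed, another choice multiplies each $z_j$ by the exponential of an imaginary linear function of $\theta'$, changes $\theta'$ linearly, and replaces the $a_i$ by affine functions of $a$ and the $|z_j|^2$.

We equip $W_K$ with the symplectic form
$$\omega_K=\frac1{2\pi i}\sum_j dz_j\wedge d\bar z_j+\sum_i d\theta_i'\wedge da_i.$$
Over $\operatorname{int}P$ this is the canonical form $\langle d\theta\wedge dx\rangle$, which does not depend on $K$.

The group $\Gamma_K=(\Lambda/\Lambda_K)\times Q$ acts on $W_K$ by
$$(c,q)\cdot(x,\theta)=(x,\theta+c+A_xq).$$
This action is smooth: it rotates each $z_j$ and translates $\theta'$ by smooth functions of $x$. It is symplectic, because $c+A_xq$ is the differential of $\langle x,c\rangle+\langle h(x),q\rangle$.

By Step 3, the action is free on the part of $W_K$ over $E$. That part is $E\times(\mathfrak d/\Lambda_K)$, which is connected and dense. The free locus contains it, and so is connected and dense too. Thus $W_K/\Gamma_K$ is a model, and by construction it is homeomorphic to $U_K$.

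If $K'\subset K$, the identity of $P_{K'}\times\mathfrak d$ induces a symplectic mapping $W_{K'}\to W_K$, equivariant for $\Gamma_{K'}\to\Gamma_K$. It is the universal covering of the open set $\{z_j\ne0\text{ for }j\in K\setminus K'\}$, with group $\Lambda_K/\Lambda_{K'}$. For arbitrary $K$ and $K'$ we have $U_K\cap U_{K'}=U_{K\cap K'}$. Both charts therefore induce on their overlap the same model $W_{K\cap K'}/\Gamma_{K\cap K'}$, and the change of charts lifts to the identity. So $M$ is a symplectic quasifold of dimension $2n$.

**Step 5: the action.** Define
$$\exp(\xi)\cdot[x,\theta]=[x,\theta+A_x\xi],\qquad\Phi[x,\theta]=h(x).$$
Elements of $Q$ act trivially, so this is an action of $D$. In each chart it lifts to the smooth action of $\mathfrak d$ on $W_K$ by the Hamiltonian flows of the functions $\langle h(x),\xi\rangle$. It is therefore Hamiltonian, with moment mapping $\Phi$.

The fiber $\Phi^{-1}(\mu)$ is the image of $h^{-1}(\mu)\times\mathfrak d$, so assertion 1 follows from Step 2.

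The field $\xi_M$ vanishes at $[x,\theta]$ exactly when $A_x\xi\in\mathfrak n_{I(x)}$. So assertion 2 follows from (2).

If $F_x$ is regular, then $\mathfrak n_{I(x)}=F_x^\perp$, and (2) shows that $A_x$ maps $\mathfrak d$ onto $\mathfrak d/\mathfrak n_{I(x)}$. The points over $x$ then form a single orbit. Together with Step 2, this gives assertion 3.

For $x\in\operatorname{int}P$ the stabilizer is $(Q+A_x^{-1}\Lambda)/Q$, which gives assertion 4.

Finally, suppose that $\exp(\xi)$ acts trivially. Then $\operatorname{int}P$ is covered by the countably many closed sets $\{x\mid A_x(\xi-q)=c\}$, with $q\in Q$ and $c\in\Lambda$. By Baire's theorem one of them has interior points. By analyticity and continuity, its equation holds on all of $P$. Evaluating at a vertex gives $c=0$. Evaluating at an interior point then gives $\xi=q$. The action is effective. □

**Example 10 (A nonconvex image).** Let $f$ be a real analytic diffeomorphism of $\mathfrak d^*$, and replace $h$ by $f\circ h$. This composes $A_x$ on the right with the transpose of $d_{h(x)}f$. The variation used in Step 3 fixes $h(x)$, so Steps 3 and 4 and the proofs of transitivity and effectiveness are unchanged.

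Take for $\Delta$ the unit square and $f(\mu_1,\mu_2)=(\mu_1,\mu_2+\mu_1^2)$. The fibers are single orbits, so $M/D$ is Hausdorff, but the image is not convex. Hence "generically free" cannot be weakened to "effective" in Theorem 5. ◇

## The local structure of generically free actions

In this section $D$ acts in a Hamiltonian and generically free fashion on a symplectic quasifold $M$. By a *chart* we mean a projection $p\colon\tilde U\to M$, or its restriction to an open subset. We write $\Phi$ also for $\Phi\circ p$. For $\xi\in\mathfrak d$, let $\tilde\xi$ be the fundamental field in the chart and $\varphi_\xi$ its time-one map. These fields commute. We use only the following facts.

**(P1)** The mapping $p$ is continuous and open, and its fibers are countable.

**(P2)** If $p(u)=p'(u')$, there is a local symplectomorphism $g$ with $g(u)=u'$ and $p'\circ g=p$.

**(P3)** We have $p\circ\varphi_\xi=\exp(\xi)\cdot p$ wherever $\varphi_\xi$ is defined.

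The first two follow directly from the definitions. For (P3), let $\tilde\tau$ be the local lift of the action that defines $\tilde\xi$. The mappings $f(s,t,u)=\tilde\tau(s\xi,\tilde\tau(t\xi,u))$ and $\tilde\tau((s+t)\xi,u)$ have the same projection. By Baire's theorem, on a dense open set they differ locally by a fixed element of $\Gamma$. Hence $\partial_sf=\partial_tf$ there, and so everywhere. At $s=0$ this says that $t\mapsto\tilde\tau(t\xi,u)$ is an integral curve of $\tilde\xi$.

The *rank* of a point $m$, or of any of its lifts, is $n-\dim\mathfrak d_m$. It is constant along orbits and equals $n$ at free points. By (P1), the lifts of free points contain a dense open subset of each chart.

We shall repeatedly use the following remark.

**(★)** *Let $\Omega$ be the interior of a closed subset of a manifold, and let $y\in\partial\Omega$. Then, near $y$, the set $\partial\Omega$ is not contained in a finite union of closed submanifolds of codimension at least $2$.*

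Otherwise the complement of these submanifolds in a small ball about $y$ is connected, meets $\Omega$, and misses $\partial\Omega$. It then lies in $\Omega$, so the whole ball lies in the closed subset, and $y\in\Omega$.

**Lemma 11.** *Let $X\in\mathfrak d\setminus\{0\}$, and let $y$ be a zero of $\tilde X$ in the closure of the interior of $\operatorname{Fix}(\varphi_X)$. Then the linearization $J$ of $\tilde X$ at $y$ is semisimple and has rank at least $2$.*

*Proof.* By continuity $e^J=d_y\varphi_X$ is the identity. So $J$ is semisimple with imaginary eigenvalues, and it suffices to show that $J\neq0$.

Suppose $J=0$. Following Bochner, consider in coordinates the average $\beta(u)=\int_0^1\varphi_{tX}(u)\,dt$. Its derivative at $y$ is the identity, so it is injective near $y$. It is also constant along the orbits of period $1$. Hence $\tilde X$ vanishes on a nonempty open set, contrary to generic freeness. □

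For the rest of this section we assume that $M/D$ is Hausdorff.

**Lemma 12.** *The preimage $Y$, in a chart, of an orbit of rank $r$ is a closed submanifold of dimension $r$. Its tangent spaces are spanned by the fields $\tilde\xi$.*

*Proof.* The set $Y$ is closed. It is a union of orbits of the local $\mathfrak d$-action, each an immersed manifold of dimension $r$. Fix a point $m$ of the given orbit and a countable dense set $\Xi\subset\mathfrak d$. By (P3), each of these local orbits meets the countable set $p^{-1}(\exp(\Xi)m)$. So $Y$ is a countable union of compact embedded $r$-discs. By Baire's theorem, one of them is a neighborhood in $Y$ of some point.

Call $y\in Y$ *tame* if $\{\varphi_\xi(y)\mid\xi\in V\}$ is a neighborhood of $y$ in $Y$ for every small neighborhood $V$ of $0$. By invariance of domain, the point just found is tame. By (P2), tameness depends only on $p(y)$, and not on the chart. By (P3), the tameness of $\exp(\xi)m$ is a locally constant function of $\xi$. Hence all points of $Y$ are tame, which is the assertion. □

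**Slices.** Let $u$ be a point of rank $k$ in a chart. Put $\mathfrak h=\mathfrak d_{p(u)}$ and choose a complement $\mathfrak e$. By the Darboux–Carathéodory theorem there are symplectic coordinates
$$(a,\theta,w)\in\mathfrak e^*\times\mathfrak e\times\mathbb R^{\dim M-2k},$$
centered at $u$, in which $a=(\Phi-\Phi(u))|_{\mathfrak e}$ and $\mathfrak e$ acts by translating $\theta$. The mapping $\Phi$ depends only on $s=(a,w)$. The fields of $\mathfrak h$ therefore project to commuting fields on a small ball $S$ in the $s$-space.

Let $\pi\colon S\to M/D$ be induced by $s\mapsto p(s,0)$. By Lemma 12, the fibers of $\pi$ are closed submanifolds whose tangent spaces are spanned by the projected fields. The fiber through $0$ has dimension $0$. Choose a closed ball $\bar S_1\subset S$ about $0$, as small as we wish, that meets this fiber only at $0$. The set $\pi(\partial S_1)$ is compact, hence closed. Let $S'$ be the connected component of $0$ in the open set
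$$S_1\setminus\pi^{-1}(\pi(\partial S_1)).$$
For $s\in S'$, the set $\pi^{-1}(\pi(s))\cap\bar S_1$ is a compact submanifold of $S_1$. Its component through $s$ lies in $S'$. Consequently *$\mathfrak h$ acts on $S'$ with complete flows and compact orbits.*

The next argument follows a familiar one for foliations with compact leaves [7].

**Lemma 13.** *Let $u$ have rank $n$. Let $g$ be a local symplectomorphism with $g(u)=u$ and $p\circ g=p$. If $u$ lies in the closure of the interior of $\operatorname{Fix}(g)$, then $g$ is the identity near $u$.*

*Proof.* Take a slice at $u$; here $\mathfrak e=\mathfrak d$. Since $g$ preserves $\Phi$, it commutes with the translations. So
$$g(s,\theta)=(\bar g(s),\theta+\tau(s)),\qquad\pi\circ\bar g=\pi.$$
Choose $S_1$ so small that $\bar g$ is defined and injective on it. The set $\bar g(S')$ is connected, contains $0$, and misses $\pi^{-1}(\pi(\partial S_1))$. Hence it lies in $S'$. The fibers of $\pi$ in $S'$ are finite, so $\bar g$ is a pointwise periodic homeomorphism of $S'$.

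A pointwise periodic homeomorphism of a connected manifold is periodic [18]. A periodic one that fixes a nonempty open set pointwise is the identity [19]. Thus $\bar g$ is the identity.

It follows that $\exp(\tau(s))$ fixes $p(s,0)$, so $\tau(s)\in Q$ on a dense open set. Since $Q$ is countable, $d\tau=0$ on that set, and hence everywhere. As $\tau(0)=0$, we get $\tau=0$. □

**Proposition 14 (Normal form).** *Let $u$ be a point of a chart, and write $\mathfrak d=\mathfrak h\oplus\mathfrak e$ as above. There is a lattice $L$ of $\mathfrak h$ contained in $Q$, and there are coordinates $(a,\theta,z)\in\mathfrak e^*\times\mathfrak e\times\mathbb C^r$ centered at $u$, such that*
$$\Phi=\Phi(u)+a+\sum_{j=1}^r|z_j|^2\alpha_j.\tag{3}$$
*The weights $\alpha_j$ span $\mathfrak h^*$ and are integral on $L$. The space $\mathfrak e$ translates $\theta$, and $\xi\in\mathfrak h$ multiplies $z_j$ by $e^{2\pi i\alpha_j(\xi)}$.*

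*Proof.* Put $N=S'\times\mathfrak e$. Extend the symplectic form and $\Phi$ to $N$ by translation invariance, and extend $p$ by $p(s,\theta)=\exp(\theta)p(s,0)$. Then $\mathfrak d$ acts on the connected manifold $N$ with complete flows, and (P3) still holds.

Let $(s,\theta)$ lie over a free point. The $\mathfrak h$-orbit of $s$ is compact and has dimension $\dim\mathfrak h$. The stabilizer of $(s,\theta)$ in $\mathfrak d$ therefore projects isomorphically, along $\mathfrak e$, onto a lattice of $\mathfrak h$. By freeness this stabilizer is contained in $Q$. There are only countably many such subgroups. By Baire's theorem one of them, $L$, acts trivially on a nonempty open set. Its real span $L_{\mathbb R}$ is a complement of $\mathfrak e$.

Let $\Omega$ be the interior of $\operatorname{Fix}(L)$. It is $\mathfrak d$-invariant, and the torus $L_{\mathbb R}/L$ acts on its closure. We note that
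$$\mathfrak d_{p(y)}\subset L_{\mathbb R}\quad\text{for }y\in\bar\Omega.\tag{4}$$
Indeed, suppose that the field of $\lambda+\eta$ vanishes at $y$, with $\lambda\in L_{\mathbb R}$ and $\eta\in\mathfrak e$. Then $\varphi_{-t\eta}(y)=\varphi_{t\lambda}(y)$ stays in a compact set, so $\eta=0$.

We claim that $\Omega=N$. If not, choose $y\in\partial\Omega$ of maximal rank. After a translation we may assume that its $\theta$-coordinate is $0$, so that $y$ lies in the original chart. If $y$ had rank $n$, Lemma 13 applied to generators of $L$ would give $y\in\Omega$. Hence $\mathfrak d_{p(y)}\neq0$.

By (4), $\mathfrak d_{p(y)}$ is the Lie algebra of a closed subgroup of $L_{\mathbb R}/L$. It therefore contains a nonzero $X\in L$. By Lemma 11, the linearization $J$ of $\tilde X$ at $y$ is semisimple of rank at least $2$.

Near $y$, the fields of a complement of $\mathfrak d_{p(y)}$ span a subbundle $\mathcal E\subset TN$. They commute with $\tilde X$, so $\mathcal E_y\subset\ker J$. Since $\operatorname{im}J\cap\ker J=0$, the section of $TN/\mathcal E$ defined by $\tilde X$ has derivative of rank at least $2$ at $y$. Its zero set near $y$ thus lies in a submanifold of codimension $2$. By the maximality of the rank of $y$, this section vanishes on $\partial\Omega$ near $y$. This contradicts (★), and the claim follows.

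Now (4), applied at $u$, gives $\mathfrak h=L_{\mathbb R}$. Choose a lattice $L'$ of $\mathfrak e$. The compact torus $\mathfrak d/(L\oplus L')$ acts in a Hamiltonian fashion on the manifold $N/L'$, and the stabilizer of $u$ is $\mathfrak h/L$. The Marle–Guillemin–Sternberg normal form for torus actions [10] gives the coordinates and formula (3). The weights span $\mathfrak h^*$ because no nonzero $\xi$ has a field vanishing on an open set. □

If $\dim M=2n$, then $r=\dim\mathfrak h$ and the weights form a basis of $\mathfrak h^*$. In that case the points of rank less than $n$ near $u$ form the union of the codimension $2$ submanifolds $\{z_j=0\}$.

## Convexity and simplicity

**Proof of Theorem 5.** We use the local-to-global principle of Hilgert, Neeb and Plank [11, Theorem 3.10]. Let $\Psi$ be a proper continuous mapping from a connected Hausdorff space to a finite-dimensional vector space. Assume that each point $y$ has a closed convex polyhedral cone with vertex $\Psi(y)$, and arbitrarily small open neighborhoods $V$, such that $\Psi|_V$ has connected fibers and is an open mapping into this cone. Then the image of $\Psi$ is closed, convex and locally polyhedral, the fibers of $\Psi$ are connected, and $\Psi$ is open onto its image.

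Let $\Psi\colon M/D\to\mathfrak d^*$ be induced by $\Phi$. It is proper, because $M/D$ is compact and Hausdorff. In the coordinates of Proposition 14, consider the box
$$\Big\{|a|<\delta,\ |\theta|<\delta,\ \sum|z_j|^2<\delta\Big\}.$$
By (P1), its image $V$ in $M/D$ is open, and it is arbitrarily small for small $\delta$.

On the box, the fibers of (3) are connected, since the condition on $(|z_j|^2)_j$ is convex. Moreover, (3) is an open mapping into the cone
$$\mathcal C_u=\Phi(u)+\mathfrak e^*+\sum_j\mathbb R_{\geq0}\,\alpha_j.$$
Indeed, $z\mapsto(|z_j|^2)_j$ is open onto the orthant, and a linear mapping of a polyhedral cone is open onto its image. Both properties pass to $\Psi|_V$.

The principle shows that $\Phi(M)$ is a convex polytope and that $\Psi$ has connected fibers. Since the orbits are connected, so are the fibers of $\Phi$. By openness, $\Phi(M)$ coincides with $\mathcal C_u$ near $\Phi(u)$.

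If $\dim M=2n$, the $\alpha_j$ form a basis of $\mathfrak h^*$, so the polytope is simple. The vectors of the dual basis are normals to the facets of $\mathcal C_u$, and they have positive multiples in $L\subset Q$. So the polytope is quasirational. □

**Proof of Theorem 7.** Since $M$ is compact, $\Phi$ is a closed mapping. Put $M_{\rm reg}=\Phi^{-1}(\Delta_{\rm reg})$. The induced bijection $M_{\rm reg}/D\to\Delta_{\rm reg}$ is then a homeomorphism. So Lemma 13 and Proposition 14 apply to $M_{\rm reg}$, and there $\Delta$ coincides with $\mathcal C_u$ near $\Phi(u)$. In particular, the points over $\operatorname{int}\Delta$ have rank $n$.

*Periodic normals.* Let $G$ be a facet. At a point over its relative interior we have $\mathfrak h=G^\perp$, and there is a single weight $\alpha$. Let $X_G$ be the inward normal with $\alpha(X_G)=1$. It is the inward normal whose linearized flow has least period $1$. By (P2) and (P3) it depends only on the orbit, and by (3) it is locally constant. It therefore depends only on $G$. The map $\varphi_{X_G}$ is the identity near every lift of a point over the relative interior of $G$. By generic freeness, $X_G\in Q$.

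Suppose now that $\Delta$ is not simple. Take a nonregular face $F$ of maximal dimension and a point $\mu$ in its relative interior. A neighborhood of $\mu$ in $\Delta$ is contained in $\Delta_{\rm reg}\cup F$. Let $G$ be a facet containing $F$, and put $X=X_G$. The function $\langle\Phi,X\rangle$ attains its minimum over $F$, so $\tilde X$ vanishes at all points over $F$.

*Claim: $\varphi_X$ is the identity near every lift of every point of $\Phi^{-1}(\mu)$.*

Let $u$ be such a lift. Choose a connected neighborhood $O$ of $u$ on which $\varphi_X$ is defined and whose image under $\Phi$ lies in $\Delta_{\rm reg}\cup F$. Let $\Omega$ be the interior of the fixed set of $\varphi_X$ in $O$. We show that its boundary in $O$ is empty.

By Lemma 13, $\partial\Omega$ contains no point of rank $n$ over $\Delta_{\rm reg}$. By (★) and the remark after Proposition 14, it then contains no point over $\Delta_{\rm reg}$ at all. So $\partial\Omega$ consists of zeros of $\tilde X$. Near a point of $\partial\Omega$, these zeros lie in a submanifold of codimension $2$, by Lemma 11. Applying (★) again, $\partial\Omega$ is empty. Thus $\Omega=O$ or $\Omega=\emptyset$.

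It follows, using (P1) and (P2), that the points of $\Phi^{-1}(\mu)$ satisfying the claim form an open and closed subset of this fiber. Because $\Phi$ is closed, some point of the fiber is a limit of points lying over the relative interior of $G$. At that point $\Omega\neq\emptyset$. The fiber is connected, so the claim follows.

*Conclusion.* Fix a lift $u$ of a point over $\mu$, and put $s=\dim F^\perp$. Choose a basis of $F^\perp$ among the normals $X_G$ with $G\supset F$. By the claim, their flows define a Hamiltonian action of an $s$-dimensional torus on a neighborhood of the fixed point $u$. The equivariant Darboux theorem gives coordinates $w\in\mathbb C^n$ in which
$$(\Phi-\mu)|_{F^\perp}=\sum_{i=1}^n|w_i|^2\beta_i,\qquad\beta_i\in(F^\perp)^*.$$
Near $\mu$, the polytope $\Delta$ is defined by the condition $(\nu-\mu)|_{F^\perp}\in\mathcal C$. Here $\mathcal C$ is a convex cone whose facets correspond to the facets of $\Delta$ containing $F$.

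The $\beta_i$ lie in $\mathcal C$, and they span $(F^\perp)^*$ by generic freeness. We may assume that $\beta_1,\dots,\beta_s$ is a basis. Let $\mathcal C'\subset\mathcal C$ be the simplicial cone they generate.

A small point of $\partial\mathcal C'$ is the value of $\sum|w_i|^2\beta_i$ at a point with fewer than $s$ nonzero coordinates. Such a point has rank less than $n$, so it lies over $\partial\Delta$. Hence $\partial\mathcal C'\subset\partial\mathcal C$. The interior of $\mathcal C'$ is then open and closed in the interior of $\mathcal C$, so $\mathcal C'=\mathcal C$. Thus $F$ lies in exactly $s$ facets and is regular, a contradiction. □
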